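\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\p}{\mathfrak p}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Uc}{\mathcal U}
\newcommand{\TT}{[\![T]\!]}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Patching over the tempered arithmetic disc}
\author{Claude}
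\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite group $G$ is the Galois group of a regular extension of the fraction field of the ring of integer power series whose coefficients grow polynomially. The extension comes from an algebra that is free and étale once $|G|$ is inverted. This strengthens theorems of D.~Harbater and J.~Poineau, which allow arbitrary growth on the unit disc as well as horizontal ramification.

We then show that polynomial growth is the exact threshold for this statement, and we solve all finite split embedding problems over the same field. For very slow growth, realizing all finite groups is equivalent to the regular inverse Galois problem over the number field itself.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

It is not known whether every finite group is a Galois group over $\Q$. By Hilbert's irreducibility theorem, a realization over $\Q(T)$ would be enough. One way to approach that goal is to realize all finite groups over rings of power series that are as close as possible to $\Z[T]$.

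Let $A$ be the ring of integers of a number field $K$, and let $A_{1^-}\TT$ be the ring of series with coefficients in $A$ that converge on the open unit disc at every infinite place. D.~Harbater proved that every finite group is a Galois group over $\Frac(\Z_{1^-}\TT)$ (\cite{Ha88}, Corollary~3.8). J.~Poineau gave a proof by patching on Berkovich spaces and extended the result to every $A$, with extensions that are regular over $K$ (\cite{Po}, Section~3). A.~Fehm and E.~Paran then solved the finite split embedding problems over $\Frac(A_{1^-}\TT)$ that are unramified at $T$ \cite{FP}. The radius $1$ cannot be increased without reducing the ring to $A[T]$. Much room is left between the two rings, however, since an element of $A_{1^-}\TT$ may grow arbitrarily fast near the unit circle.

\medskip

This text determines how much growth is needed for patching. Call a series $\sum a_nT^n$ \emph{tempered} if $a_n=O(n^k)$ for some $k$, at every infinite place. Write $A_\tau\TT$ for the ring of tempered series with coefficients in $A$. Our main result is Theorem~\ref{main}:

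\begin{quote}\itshape
For every finite group $G$ there is a finite étale Galois algebra with group $G$ over $\Z_\tau\TT[1/|G|]$ that is free as a module, is split at $T=0$, and remains an integral domain over $A\TT[1/|G|]$ for every $A$.
\end{quote}

A single algebra thus realizes $G$ over every field between $\Frac(\Z_\tau\TT)$ and $\Frac(A\TT)$, including the fields of Harbater and Poineau. It has no horizontal ramification, whereas the covers of \cite{Po} and \cite{FP} are assembled from Kummer covers branched along horizontal divisors.

Section~\ref{strategy} describes the strategy and Section~\ref{construction} carries it out. There are two new ingredients. The first is that every finite $p$-group is the group of an étale cover of $\Z_p\TT[1/p]$ split at the origin. Covers of this kind are usually studied after an extension of $\Q_p$ (see for instance \cite{Sa}), which we cannot allow; cyclic extensions of absolutely unramified fields were studied by M.~Kurihara \cite{Ku}. The second is a Cartan lemma with polynomial bounds, proved in Appendix~\ref{cartanapp}. Factorizations without such bounds, and the idea of rounding coefficients one at a time, are due to Harbater \cite{Ha84} and to Fehm and Paran \cite{FP}.

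Section~\ref{optimal} considers the ring $A_\omega\TT$ of series bounded by a power of $\omega(|z|)$, for an arbitrary weight $\omega$. We prove that all finite groups occur over it, for free and étale regular algebras, \emph{if and only if} $\omega(r)$ grows at least like a positive power of $1/(1-r)$. The same condition characterizes the weights for which $A_\omega\TT[1/N]$ and $A\TT[1/N]$, with $N\ge2$, have the same étale covers (Theorem~\ref{threshold}). Under this condition we also determine which primes must be inverted when the number field may vary (Corollary~\ref{abhyankar}), and we solve all finite split embedding problems over $\Frac(A_\omega\TT)$ (Theorem~\ref{embedding}).

One would like to realize all groups over $\Frac(A_\omega\TT)$ for every unbounded weight, with ramification allowed. We do not achieve this, and Proposition~\ref{slow} shows that it is equivalent to the regular inverse Galois problem over $K$. Nor do we settle the conjecture of \cite{Po} on regular extensions of $\Frac(A_{1^-}[\![X]\!])(T)$.

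\medskip

\noindent{\bf Notation.}
Throughout, $K$ is a number field and $A$ its ring of integers; likewise for $K'$ and $A'$. We give $K_\R=K\otimes_\Q\R$ the norm $\|x\|=\max_\sigma|\sigma(x)|$, where $\sigma$ runs over the complex embeddings of $K$.

A \emph{weight} is a nondecreasing function $\omega:[0,1)\to[2,\infty)$. A series $f\in K_\R\TT$ has \emph{growth $\omega$} if every $\sigma(f)$ converges on the open unit disc and satisfies $|\sigma(f)(z)|\le\omega(|z|)^k$ there, for some $k$. We write $A_\omega\TT$ and $K_\omega\TT$ for the rings of such series with coefficients in $A$ and $K$. Thus $A_\omega\TT=A\otimes_\Z\Z_\omega\TT$, and $A_{1^-}\TT$ is the union of all the $A_\omega\TT$. By Cauchy's estimates, the tempered series are those of growth $\tau(r)=2/(1-r)$. We say that $\omega$ satisfies \emph{condition} (PG) if
$$\liminf_{r\to1}\ \frac{\log\omega(r)}{\log(1/(1-r))}>0.$$
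In that case every tempered series has growth $\omega$.

A \emph{cover} of a ring is a finite étale algebra over it. A \emph{$G$-cover} is a cover with an action of $G$ that makes it a torsor. An $A$-algebra $C$ is \emph{regular} if $C\otimes_AK'$ is an integral domain for every finite extension $K'$ of $K$. For a field containing $K$, this means that $K$ is algebraically closed in it.

\section{Patching strategy}\label{strategy}

All our covers will be glued along the formal neighbourhood of $T=0$. Let $k$ be a field of characteristic zero, $R$ a subring of $k\TT$, and $C$ a cover of $R$. The fibre of $C$ at $T=0$ is an étale $k$-algebra $V$. Hensel's lemma gives a canonical isomorphism $C\otimes_Rk\TT=V\TT$, through which we regard $C$ as a subring of $V\TT$.

A $G$-cover is \emph{split} if $V$ is the trivial torsor. We then identify $V$ with the algebra $k^G$ of functions on $G$, on which $G$ acts by left translations. The idempotents of $C$ are indicator functions of subsets of $G$.

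Let $H$ be a subgroup of $G$ and $C\subset k^H\TT$ a split $H$-cover. The induced $G$-cover $\Ind_H^GC$ consists of the $f\in k^G\TT$ such that $h\mapsto f(gh)$ belongs to $C$ for every $g\in G$. If $C$ is connected, the idempotents of $\Ind_H^GC$ correspond to the subsets $Z\subset G$ with $ZH=Z$.

\begin{defi}
Let $D$ be a Dedekind domain with fraction field $k$, and $V$ a finite-dimensional $k$-vector space. A \emph{lattice} is a finitely generated projective $D\TT$-submodule $M\subset V\TT$ such that $M\otimes_{D\TT}k\TT\to V\TT$ is bijective. If $V$ is an étale algebra, we identify the dual of $M$ with
$$M^\vee=\{y\in V\TT \mid \Tr(yM)\subset D\TT\}.$$
\end{defi}

\begin{lem}\label{lattices}
Let $N\ge1$ be an integer.
\begin{enumerate}[\it i)]
\item Every lattice $M$ is isomorphic to $(M/TM)\TT$.
\item The integral closure of $D\TT$ in a cover $C$ of $D\TT[1/N]$ is a lattice $M$, and $M[1/N]=C$.
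\item If $V$ is étale and a lattice $M$ is a subring of $V\TT$, then $M[1/N]$ is a cover of $D\TT[1/N]$ if and only if $M^\vee\subset M[1/N]$.
\end{enumerate}
\end{lem}

\begin{proof}
For {\it i)}, choose a $D$-linear section of $M\to M/TM$ and use completeness. For {\it ii)}, the integral closure is finite and normal of dimension at most two. It is therefore Cohen--Macaulay, and so projective over the regular ring $D\TT$. For {\it iii)}, a finite projective algebra is étale exactly when its trace form is perfect.
\end{proof}

The proof of the main theorem has three steps.
\begin{enumerate}
\item For each prime $p$ dividing $|G|$, realize a Sylow $p$-subgroup by a split cover of $\Z_p\TT[1/p]$.
\item Patch the induced $G$-covers into a cover of $\Z\TT[1/|G|]$.
\item Show that the tempered elements of this cover form a cover of the tempered ring.
\end{enumerate}
Placing generating subgroups at different primes follows Harbater and Poineau. We need Sylow subgroups instead of cyclic ones because only the primes dividing $|G|$ are available.

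\section{Inverse Galois problem over the tempered disc}\label{construction}

\subsection{Local construction of $p$-covers}

Fix a prime $p$ and put $S_p=\Z_p\TT[1/p]$. This is a principal ideal domain, with unit group $\Q_p^\times\times(1+T\Z_p\TT)$.

A \emph{substitution} is an endomorphism $T\mapsto\psi$, where $\psi\in T^e\,\Z_p\TT^\times$ and $e\ge1$. Substitutions fix the origin and are stable under composition. By Weierstrass preparation, a substitution is finite of degree $e$, and it is totally ramified at the prime $(T)$ of $S_p$. A cover is unramified at that prime. Hence \emph{the pullback of a connected cover by a substitution is connected}.

Let $k'=\Q_p(\zeta_p)$. Denote by $\Oc$ its ring of integers and by $\pi$ a uniformizer; the residue field is $\F_p$. Put $S'=\Oc\TT[1/p]$.

We use the following facts on Brauer groups (\cite{CS}, Chapter~3). They commute with filtered colimits of rings. The Brauer group of a complete local ring is that of its residue field. The Brauer group of a regular domain of dimension at most two embeds in that of its fraction field, as the intersection of the Brauer groups of its localizations at primes of height one. Finally, for a discrete valuation ring $\Omega$ with perfect residue field $\kappa$ there is an exact sequence
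\begin{equation}\label{residue}
0\to\Br\Omega\to\Br(\Frac\Omega)\to H^1(\kappa,\Q/\Z),
\end{equation}
compatible with extensions of ramification index one.

\begin{lem}\label{brauer}
Every class $\alpha\in\Br S'$ that vanishes at $T=0$ is killed by a substitution.
\end{lem}

\begin{proof}
In an algebraic closure of $\F_p(\!(T)\!)$, let $\kappa_\infty$ be the fixed field of an automorphism over $\F_p(\!(T)\!)$ that induces the Frobenius on $\overline\F_p$. It is perfect, and its absolute Galois group maps isomorphically onto that of $\F_p$. It is the union of an increasing sequence of finite totally ramified extensions $\F_p(\!(T_i)\!)$, with $T_0=T$.

Each $T_i$ is a power series in $T_{i+1}$. Lift these series to substitutions $\Oc[\![T_i]\!]\to\Oc[\![T_{i+1}]\!]$. Let $\Omega_i$ be the localization of $\Oc[\![T_i]\!]$ at $(\pi)$. Then $\Omega_\infty=\varinjlim\Omega_i$ is a discrete valuation ring with uniformizer $\pi$ and residue field $\kappa_\infty$.

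The residue of $\alpha$ lies in $H^1(\kappa_\infty,\Q/\Z)=H^1(\F_p,\Q/\Z)$. By local class field theory it is also the residue of a class $\alpha_0\in\Br k'$. By \eqref{residue}, the class $\alpha-\alpha_0$ belongs to $\Br\Omega_\infty$, hence to $\Br\Omega_i$ for large $i$. It is then unramified at every prime of height one of $\Oc[\![T_i]\!]$, so it lies in $\Br\Oc[\![T_i]\!]=\Br\F_p=0$. Thus $\alpha=\alpha_0$ over $\Oc[\![T_i]\!][1/p]$. Evaluating at $T_i=0$ gives $\alpha_0=0$.
\end{proof}

\begin{lem}\label{characters}
Infinitely many classes in $H^1(S_p,\Z/p)$ vanish at $T=0$.
\end{lem}

\begin{proof}
Put $\Uc=1+T\Oc\TT$, so that $S'^\times=k'^\times\times\Uc$. The group $\Gal(k'/\Q_p)$ has order $p-1$. By Kummer theory, the classes in question form its eigenspace in $\Uc/\Uc^p$ for the cyclotomic character. The quotient $\Uc/(1+T^{m+1}\Oc\TT)$ is a successive extension of $m$ copies of $\Oc$. It is therefore a free $\Z_p$-module, each of whose eigenspaces has rank $m$. Our eigenspace thus has dimension at least $m$, for every $m$.
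\end{proof}

\begin{prop}\label{local}
For every finite $p$-group $H$, there is a connected split $H$-cover of $S_p$.
\end{prop}

\begin{proof}
Let $\Pi$ be the fundamental group of $S_p$, based at the origin. The origin defines a section of $\Pi\to\Gal(\overline\Q_p/\Q_p)$. We seek a surjection $\Pi\to H$ that is trivial on this section.

We argue by induction on $|H|$. Let $Z\subset H$ be central of order $p$, and let $\rho:\Pi\to H/Z$ be a solution for $H/Z$. The obstruction to lifting $\rho$ to $H$ lies in $H^2(S_p,\Z/p)$ and vanishes at $T=0$. Since $[k':\Q_p]$ is prime to $p$ and $S'$ is principal, there are injections
$$H^2(S_p,\Z/p)\hookrightarrow H^2(S',\Z/p)\simeq H^2(S',\mu_p)\hookrightarrow\Br S',$$
compatible with substitutions. By Lemma~\ref{brauer}, a substitution kills the obstruction, and it leaves $\rho$ surjective and split. We may thus assume that $\rho$ has a lift $\tilde\rho$. The restriction of $\tilde\rho$ to the section is a character with values in $Z$. Twisting by the inverse of this constant character makes $\tilde\rho$ split.

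If the image $H'$ of $\tilde\rho$ is not $H$, then $H=H'\times Z$. By Lemma~\ref{characters}, there is a split character $\chi:\Pi\to Z$ that does not factor through $\tilde\rho$. Then $\tilde\rho\chi$ is surjective and split.
\end{proof}

These covers have a rational point, so they remain connected over every finite extension of $\Q_p$. To control a determinant later, we need an explicit choice for cyclic $2$-groups.

\begin{lem}\label{cyclic}
Let $m\ge2$ be a power of $2$, and let $\eps$ be the character of order two of $\Z/m$. There is a connected split $\Z/m$-cover of $S_2$ that contains $\sqrt{1+T^{m/2}}\cdot\eps$.
\end{lem}

\begin{proof}
Let $\zeta$ be a primitive $m$-th root of unity, $\chi$ the function $g\mapsto\zeta^g$ on $\Z/m$, and $\Uc=1+T\Z_2[\zeta]\TT$. For $a\in(\Z/m)^\times$, choose an integer $a'$ with $aa'\equiv1\pmod m$. Put
$$y=\prod_a(1-\zeta^aT)^{a'/m}\in1+T\Q_2(\zeta)\TT .$$
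Since $y^m\in\Uc$, the element $y\chi$ generates a split Kummer cover of $S_2[\zeta]$. The automorphism $\zeta\mapsto\zeta^b$ sends $y\chi$ into $\Uc\cdot(y\chi)^b$. By Galois descent, the elements of this cover with coefficients in $\Q_2$ form a split $\Z/m$-cover $C$ of $S_2$.

Each $a'$ is odd and $\prod_a(1-\zeta^aT)=1+T^{m/2}$. So $(y\chi)^{m/2}$ lies in $\Uc\cdot\sqrt{1+T^{m/2}}\,\eps$, and $C$ contains $\sqrt{1+T^{m/2}}\,\eps$. This square root has unbounded $2$-adic denominators, so the quadratic subcover of $C$ is connected. As $\Z/m$ has only one maximal subgroup, $C$ is connected.
\end{proof}

\subsection{Patching at the finite places}

Let $N\ge1$. For a prime $\p$ of $A$ above $p$, write $\hat A_\p$ and $K_\p$ for the completions.

\begin{prop}\label{finite}
Suppose given, for each $\p\mid N$, a split $G$-cover $C_\p\subset K_\p^G\TT$ of $\hat A_\p\TT[1/p]$. There is a split $G$-cover $\hat C\subset K^G\TT$ of $A\TT[1/N]$ that generates $C_\p$ over $\hat A_\p\TT[1/p]$ for each $\p\mid N$, and generates $A[1/N]^G\TT$ over $A[1/N]\TT$.
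\end{prop}

\begin{proof}
Let $M_\p$ be the integral closure of $\hat A_\p\TT$ in $C_\p$. A basis of this lattice is a basis of $K_\p^G\TT$ over $K_\p\TT$. Hence $M_\p$ is $T$-adically closed, and $L_\p=M_\p/TM_\p$ embeds in $K_\p^G$. Put
\begin{align*}
M&=\{x\in A[1/N]^G\TT\mid x\in M_\p\text{ for all }\p\mid N\},\\
L&=\{x\in A[1/N]^G\mid x\in L_\p\text{ for all }\p\mid N\}.
\end{align*}
Then $L$ is a finitely generated projective $A$-module, with $L[1/N]=A[1/N]^G$ and with completions $L_\p$.

Every $x_0\in L$ is the constant term of an element of $M$. Indeed, suppose that $x_0+\dots+x_{j-1}T^{j-1}$ lies in every $M_\p$ modulo $T^j$. The admissible next coefficients at $\p$ form a coset of $L_\p$. Since $A[1/N]$ is dense in $\prod_{\p\mid N}K_\p$, some $x_j\in A[1/N]^G$ is admissible for every $\p$.

The kernel of $M\to L$ is $TM$, so an $A$-linear section gives an isomorphism $L\TT\simeq M$. Reducing modulo $T$, we see that $M$ is a lattice and that it generates each $M_\p$ as well as $A[1/N]^G\TT$. It is also a $G$-stable ring.

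Choose $e$ such that $N^eM_\p^\vee\subset M_\p$ for all $\p\mid N$. The dual $M^\vee$ is contained in $A[1/N]^G\TT$ and in each $M_\p^\vee$. Hence $N^eM^\vee\subset M$, and $\hat C=M[1/N]$ is a cover by Lemma~\ref{lattices}. It is a torsor because the base is connected and the fibre at $T=0$ is a torsor.
\end{proof}

\subsection{Patching at the infinite places}

If $V$ is a finite-dimensional $K$-vector space, the growth of an element of $V\TT$ is measured on its coordinates in any basis of $V$.

\begin{prop}\label{infinite}
Suppose that $\omega$ satisfies {\rm(PG)}. Let $\hat C\subset V\TT$ be a cover of $A\TT[1/N]$, and let $C$ be the ring of its elements of growth $\omega$.
\begin{enumerate}[\it i)]
\item The ring $C$ is a cover of $A_\omega\TT[1/N]$, and $C\otimes_{A_\omega\TT}A\TT=\hat C$.
\item Suppose that $\hat C$ has a basis whose determinant, in a basis of $V$, is a unit of $K_\tau\TT$. Then $C$ is free.
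\end{enumerate}
\end{prop}

\begin{proof}
We begin with {\it ii)}. Let $B\in\GL_n(K\TT)$ be the matrix of the basis. Theorem~\ref{cartan} gives $U\in\SL_n(A\TT)$ such that $BU$ and its inverse are tempered. The columns of $BU$ form another basis of $\hat C$. A vector $BUv$ has growth $\omega$ if and only if $v$ does. So these columns form a basis of $C$.

For {\it i)}, let $M$ be the integral closure of $A\TT$ in $\hat C$. By Lemma~\ref{lattices}, there is a finitely generated projective $A$-module $L'$ such that $M\oplus L'\TT$ is free. It is a lattice in $(V\oplus L'_K)\TT$, where $L'_K=L'\otimes_AK$. Let $\delta$ be the determinant of one of its bases, and put
$$M'=L'\TT\oplus\delta^{-1}A\TT\subset(L'_K\oplus K)\TT .$$
The lattice $M\oplus M'$ has a basis of determinant $1$. By Theorem~\ref{cartan}, it has a tempered basis $(x_i)$ whose coordinate forms $x_i^*$ are also tempered.

Let $M_\omega$ and $M'_\omega$ be the submodules of elements of growth $\omega$. As before, $M_\omega\oplus M'_\omega$ is free over $A_\omega\TT$ with basis $(x_i)$. Hence $M_\omega$ is finitely generated and projective, $M_\omega\otimes A\TT=M$, and the dual of $M_\omega$ is generated by the restrictions of the $x_i^*$.

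On $V\TT$ we can write $x_i^*=\Tr(y_i\,\cdot)$ with $y_i\in M^\vee\subset\hat C$. The trace form has constant coefficients, so $y_i$ is tempered and belongs to $C=M_\omega[1/N]$. The trace form of $C$ is therefore perfect, and $C$ is étale.
\end{proof}

\subsection{Conclusion}

\begin{prop}\label{general}
Suppose that the finite group $G$ is generated by subgroups $G_\p$, one for each prime $\p\mid N$ of $A$, where $G_\p$ is a $p$-group for the prime $p$ below $\p$. Then $A_\tau\TT[1/N]$ has a split $G$-cover that remains an integral domain over $A'\TT[1/N]$, for every finite extension $K'$ of $K$. In particular, this cover is regular.
\end{prop}

\begin{proof}
For each $\p$, take a connected split $G_\p$-cover of $S_p$ (Proposition~\ref{local}), extend scalars to $K_\p$, and induce to $G$. Patch these covers by Proposition~\ref{finite} into a cover $\hat C$, and let $C$ be the ring of its tempered elements. By Proposition~\ref{infinite}, $C$ is a cover. It is $G$-stable and has the same fibre at the origin as $\hat C$, so it is a split $G$-cover.

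An idempotent of $C\otimes A'\TT$ is the indicator function of a subset $Z\subset G$. Completing at a prime of $A'$ above $\p$ shows that $ZG_\p=Z$. This holds for every $\p\mid N$, so $Z$ is empty or equal to $G$. Thus $C\otimes A'\TT$ is connected. Being étale over a regular ring, it is a domain.
\end{proof}

\begin{thm}\label{main}
For every finite group $G$ there is a split $G$-cover of $\Z_\tau\TT[1/|G|]$ that is free as a module, and that remains an integral domain over $A\TT[1/|G|]$ for every number field $K$.
\end{thm}

\begin{proof}
Put $N=|G|$ and choose a Sylow subgroup $G_p$ for each $p\mid N$. These subgroups generate $G$. Carry out the preceding construction over $\Z$, with local $G_p$-covers $C'_p$. If $G_2$ is cyclic of order $m\ge2$, take for $C'_2$ the cover of Lemma~\ref{cyclic} and put $\delta_0=\sqrt{1+T^{m/2}}$. Otherwise put $\delta_0=1$. Only freeness remains to be proved.

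By Lemma~\ref{lattices}, $\hat C$ has a basis $b_1,\dots,b_N$. Put $\Delta=\det(b_i(g))_{g,i}$ and $\delta=\Delta/\Delta(0)$. We claim that
\begin{equation}\label{det}
\delta/\delta_0\in1+T\Z_p\TT\quad\text{for every prime }p.
\end{equation}
Note that $\delta_0\in1+T\Z_p\TT$ for odd $p$. If $p\nmid N$, the claim follows because the $b_i$ form a basis of $\Z[1/N]^G\TT$.

Suppose that $p\mid N$. Let $\eps(h)$ be the sign of translation by $h$ on $G$. The element $\det(g\cdot b_i)_{g,i}$ of $\hat C$ is the function $\pm\Delta\eps$. Hence $\Delta\eps|_{G_p}$ belongs to $C'_p$. Moreover $\Delta^2$ is the discriminant, so it is a unit of $S_p$.

If $\eps$ is trivial on $G_p$, then $\Delta$ is an invariant element of $C'_p$, and so $\Delta\in S_p^\times$. Translation by $h$ is odd exactly when $h$ has even order and $\langle h\rangle$ has odd index. So $\eps$ is nontrivial on $G_p$ exactly when $p=2$ and $G_2$ is cyclic. In that case $\delta_0\eps$ is a unit of $C'_2$, and $\Delta/\delta_0\in S_2^\times$. This proves \eqref{det}.

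Thus $\delta/\delta_0$ is a unit of $\Z\TT$. Dividing $b_1$ by it gives a basis of determinant $\Delta(0)\delta_0$, which is a unit of $\Q_\tau\TT$. We conclude by Proposition~\ref{infinite}~{\it ii)}.
\end{proof}

\begin{cor}\label{fields}
Let $F$ be any field with $\Frac(A_\tau\TT)\subset F\subset\Frac(A\TT)$. Every finite group is the Galois group of an extension of $F$ that is regular over $K$.
\end{cor}

\begin{proof}
Let $C$ be the cover of Theorem~\ref{main}. The algebra $C\otimes F$ is finite over $F$ and contained in the field $C\otimes\Frac(A\TT)$, so it is a field. It embeds in $K(\!(T)\!)$ because $C$ is split.
\end{proof}

\begin{rem}
The case $F=\Frac(A_{1^-}\TT)$ is the theorem of Harbater and Poineau. The tempered field is strictly smaller. By Jensen's formula, its nonzero elements have $O\big(\frac1{1-r}\log\frac1{1-r}\big)$ zeros in the disc of radius $r$. The element $\prod_{n\ge1}(1-2^nT^{n^2})$ of $\Z_{1^-}\TT$ has about $(1-r)^{-3}$.
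\end{rem}

\section{Optimality and generalizations}\label{optimal}

\subsection{The growth threshold}

In the next two lemmas the weight $\omega$ is arbitrary.

\begin{lem}\label{faithful}
Base change from covers of $A_\omega\TT[1/N]$ to covers of $A\TT[1/N]$ is fully faithful. In particular it preserves connectedness.
\end{lem}

\begin{proof}
Morphisms of covers are described by their graphs, which are open and closed. So it suffices to show, for a cover $C$ with base change $\hat C$, that every idempotent $e\in\hat C$ lies in $C$. Since the trace form is perfect, there are $x_i,y_i\in C$ with $x=\sum_i\Tr(xy_i)x_i$ for all $x\in\hat C$. We must show that $\Tr(ey_i)$ has growth $\omega$.

Fix an embedding $\sigma$. Then $C$ defines a finite covering space of the complex unit disc, which is trivial. Its sheets give homomorphisms $h_1,\dots,h_d$ from $C$ to holomorphic functions, and these identify $C\otimes_\sigma\CC\TT$ with $\CC\TT^d$. Each $h_j(y_i)$ is a root of a monic polynomial whose coefficients are bounded by a power of $\omega$. It is therefore itself bounded by such a power. Finally, $\sigma(\Tr(ey_i))$ is the sum of some of the $h_j(y_i)$.
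\end{proof}

For a series $f$, let $\nu_f(n)$ be the number of its nonzero coefficients of index less than $n$.

\begin{lem}\label{sparse}
For every $f\in A_\omega\TT\otimes\Q$ there is $k$ such that $\nu_f(n)\le\omega(1-1/n)^k$ for all $n\ge2$. If {\rm(PG)} fails, there is a sequence $n_j\to\infty$, depending only on $\omega$, such that $\nu_f(n_j)\le n_j^{o(1)}$ for every such $f$.
\end{lem}

\begin{proof}
We may assume that $f\in A_\omega\TT$. A nonzero $a\in A$ satisfies $\sum_\sigma|\sigma(a)|^2\ge1$. For $r=1-1/n$ and $i<n$ we have $r^{2i}\ge e^{-2}$. Parseval's formula on the circle of radius $r$ gives the first assertion. For the second, take $r_j\to1$ along which the quotient in (PG) tends to $0$, and put $n_j=\lfloor1/(1-r_j)\rfloor$.
\end{proof}

\begin{lem}\label{units}
If {\rm(PG)} fails, every unit of $A_\omega\TT\otimes\Q$ is constant.
\end{lem}

\begin{proof}
Suppose that $u$ is a nonconstant unit. We may assume that $u\in1+TA[1/d]\TT$ for some integer $d\ge1$. Write $g=Tu'/u=\sum c_nT^n$, and choose $m$ with $c_m\ne0$.

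A truncation of $u$ factors as $\prod(1-\alpha_iT)$, with the $\alpha_i$ integral over $A[1/d]$. Up to the order of truncation, $c_n=-\sum\alpha_i^n$. Hence $c_{m\ell}\equiv c_m^\ell$ modulo every prime above $\ell$, for each prime number $\ell\nmid d$. So $c_{m\ell}\ne0$ for almost all $\ell$, and $\nu_g(n)\gg n/\log n$ by Chebyshev's estimate. On the other hand $\nu_g(n)\le\nu_u(n)\,\nu_{1/u}(n)$. This contradicts Lemma~\ref{sparse}.
\end{proof}

\begin{thm}\label{threshold}
Let $K$ be a number field, $\omega$ a weight and $N\ge2$ an integer. The following are equivalent.
\begin{enumerate}[\it i)]
\item The weight $\omega$ satisfies {\rm(PG)}.
\item For every finite group $G$, the ring $A_\omega\TT[1/|G|]$ has a regular $G$-cover that is free as a module.
\item Base change is an equivalence between covers of $A_\omega\TT[1/N]$ and covers of $A\TT[1/N]$.
\end{enumerate}
\end{thm}

\begin{proof}
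Condition {\it i)} implies {\it ii)} by Theorem~\ref{main}. It implies {\it iii)} by Proposition~\ref{infinite} and Lemma~\ref{faithful}. Suppose from now on that (PG) fails.

A $\Z/2$-cover of $R=A_\omega\TT[1/2]$ has the form $C=R\oplus L$, with $L\simeq\bigwedge^2C$. If $C$ is free, then so is $L$, and $C=R[\sqrt u]$ for a unit $u$. By Lemma~\ref{units}, $u$ is constant, so $C$ is not regular. Thus {\it ii)} fails.

To disprove {\it iii)}, take a prime $p\mid N$. Let $K'=K(\zeta_p)$, and let $\p$ be a prime of $A'$ above $p$, with residue field $\kappa$. We first find $\bar u\in1+T\F_p\TT$ with the following property:
\begin{equation}\label{generic}
\text{for all large $m$, every $g\in\bar u\cdot(1+T^p\kappa[\![T^p]\!])$ satisfies $\nu_g(m)>\sqrt m$.}
\end{equation}
Modulo $T^m$, there are at most $(m|\kappa|)^{\sqrt m}$ series $g$ with $\nu_g(m)\le\sqrt m$. The $\bar u$ that give rise to a fixed $g$ form at most one coset of $1+T^p\F_p[\![T^p]\!]$ modulo $T^m$. This set has Haar measure at most $p^{-(m-1)/2}$. The product of the two bounds is summable in $m$. By the Borel--Cantelli lemma, almost every $\bar u$ satisfies \eqref{generic}.

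Lift such a $\bar u$ to $u\in1+T\Z\TT$. Suppose that the cover $Y^p=u$ of $A\TT[1/N]$ descends to $A_\omega\TT[1/N]$, and let $C$ be the resulting cover of $A'_\omega\TT[1/N]$. By Lemma~\ref{faithful}, the automorphism $Y\mapsto\zeta_pY$ preserves $C$. So $C$ contains an eigenvector $cY$, with $c\in A'\TT$ nonzero. Then $f=c^pu$ belongs to $A'_\omega\TT[1/N]$.

Multiply $c$ by an element of $K'^\times$ so that it is $\p$-integral, with reduction in $T^\lambda(1+T\kappa\TT)$ for some $\lambda$. The reduction of $f$ then lies in $T^{p\lambda}\bar u\cdot(1+T^p\kappa[\![T^p]\!])$. By \eqref{generic}, we have $\nu_f(n)>\sqrt{n-p\lambda}$ for all large $n$. This contradicts Lemma~\ref{sparse}.
\end{proof}

\subsection{The ramified primes}

When the number field may vary, the groups that occur are described by the condition familiar from Abhyankar's conjecture.

\begin{cor}\label{abhyankar}
Suppose that $\omega$ satisfies {\rm(PG)}. Let $G$ be a finite group and $N\ge1$. There is a number field $K$ for which $A_\omega\TT[1/N]$ has a regular $G$-cover if and only if $G$ is generated by all its Sylow $p$-subgroups for $p\mid N$.
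\end{cor}

\begin{proof}
Suppose that the condition holds. Choose $K$ of degree at least $|G|$ in which every $p\mid N$ splits completely. Distribute the Sylow $p$-subgroups among the primes above $p$, and apply Proposition~\ref{general}.

Conversely, let $C$ be a regular $G$-cover. Dividing by the subgroup generated by these Sylow subgroups, we may assume that $|G|$ is prime to $N$, and we must show that $G=1$. By Lemma~\ref{faithful}, $C$ remains connected over every $A'\TT[1/N]$.

Choose $K'$ whose ramification indices over $K$ at the primes above $N$ are all divisible by $|G|$. By Abhyankar's lemma and purity (\cite{SGA}, X.3.6 and X.3.1), our cover extends to a cover of $A'\TT$. By completeness, the latter comes from $A'$, so it becomes trivial over a larger number field. Hence $G=1$.
\end{proof}

In particular, if $G$ is nilpotent, every prime divisor of $|G|$ has to be inverted in Theorem~\ref{main}.

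\subsection{Embedding problems}

The field $\hat F=\Frac(A\TT)$ is large by F.~Pop's theorem \cite{Pop}, and Hilbertian by R.~Weissauer's (\cite{FJ}, Theorem~15.4.6).

We also need a theorem of J.~Kollár (\cite{Ko}, Corollary~1.2 and Remark~1.3). Over a large field of characteristic zero, let $X$ be an open subset of a smooth projective geometrically rationally connected variety, and let $x_0$ be a rational point of $X$. Then some morphism from an open neighbourhood of $0$ in $\mathbf A^1$ to $X$ sends $0$ to $x_0$ and is surjective on fundamental groups.

Matrix factorization is used below to descend points of homogeneous spaces, as in \cite{HHK}.

\begin{thm}\label{embedding}
Suppose that $\omega$ satisfies {\rm(PG)}, and put $F=\Frac(A_\omega\TT)$. Let $F'/F$ be a finite Galois extension whose group $\Gamma$ acts on a finite group $G$. Then $F'$ is contained in a Galois extension of $F$ with group $G\rtimes\Gamma$, in such a way that restriction to $F'$ is the projection onto $\Gamma$.
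\end{thm}

\begin{proof}
We first check that
\begin{equation}\label{intersection}
\hat F\cap K_\omega\TT\subset F.
\end{equation}
Let $f=g/h$ have growth $\omega$, with $g,h\in A\TT$. Apply Lemma~\ref{rounding} to $h$ divided by its lowest term. This gives $u\in1+TA\TT$ such that $hu$ has bounded coefficients. Then $hu$ and $gu=fhu$ both lie in $A_\omega\TT$, which proves \eqref{intersection}.

Let $\mathcal G$ be the finite étale $F$-group defined by the action of $\Gamma$ on $G$. Embed it in some $\SL_n$, and let $q:\SL_n\to X=\SL_n/\mathcal G$ be the quotient map. The variety $X$ is affine, smooth and unirational. It suffices to find $x\in X(F)$ whose fibre is connected over $F'$. The ring of that fibre over $F'$ is then the required field.

Kollár's theorem gives a rational curve $\gamma$ in $X$ over $\hat F$, with $\gamma(0)=q(1)$, along which $q$ is connected. This cover has a rational point, so it is geometrically connected. It remains so after the change of parameter $t=T^k/(s^2-T)$, which is totally ramified above $t=0$. Since $\hat F$ is Hilbertian, there is a value $s\in\hat F$ for which the fibre above $\gamma(t)$ is connected over $F'\hat F$ (\cite{FJ}, Corollary~12.2.3).

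Whatever this value is, $t$ has $T$-adic valuation at least $k-1$. The étale map $q$ is open on $K(\!(T)\!)$-points. So if $k$ was chosen large enough, $\gamma(t)=q(B)$ for some $B\in\SL_n(K\TT)$. Theorem~\ref{cartan}, applied to the transpose of $B$, gives $U\in\SL_n(A\TT)$ such that $UB$ is tempered.

Put $x=q(UB)=U\gamma(t)\in X(\hat F)$. The ring of $X$ is generated over $F$ by polynomials in the matrix entries with coefficients in $A_\omega\TT$. Their values at $UB$ lie in $\hat F\cap K_\omega\TT$, so $x\in X(F)$ by \eqref{intersection}. Over $\hat F$, the fibres above $x$ and $\gamma(t)$ are isomorphic. Hence the fibre above $x$ is connected over $F'$.
\end{proof}

\subsection{Very slow growth}

\begin{prop}\label{slow}
Suppose that
$$\liminf_{r\to1}\ \frac{\log\omega(r)}{\log\log(1/(1-r))}=0,$$
and put $F=\Frac(A_\omega\TT)$. A finite group $G$ is the Galois group of a regular extension of $F$ if and only if it is the Galois group of a regular extension of $K(T)$. Moreover, if $G\ne1$, then $A_\omega\TT[1/N]$ has no regular $G$-cover.
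\end{prop}

\begin{proof}
Let $\mathcal B=A[T,f_1,\dots,f_m]$ be a finitely generated subring of $A_\omega\TT$. Choose $d\ge2$ such that the relations among $T,f_1,\dots,f_m$ are generated in degree at most $d$. By Lemma~\ref{sparse}, $\sum_i\nu_{f_i}(n)=o(\log n)$ along a subsequence. So there are infinitely many $n$ such that no $f_i$ has a nonzero coefficient of index in $[n,dn]$. We consider only these $n$.

Replace each $f_i$ by its truncation in degrees less than $n$. A generating relation then takes a value that has degree at most $dn$ and is divisible by $T^{dn+1}$, hence is zero. We obtain $A[T]$-algebra homomorphisms
$$\rho_n:\mathcal B\to A[T],\qquad \rho_n(b)\equiv b\pmod{T^n}.$$
Because of the gap, $\rho_n(f_i)$ is a de la Vallée Poussin mean of $f_i$. Its maximum on any circle centred at $0$ is thus at most three times that of $f_i$. So for each $b\in\mathcal B$, the $\rho_n(b)$ are bounded by a power of $\omega$ that does not depend on $n$.

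If $b/c\in\Frac\mathcal B$ is algebraic over $K(T)$, then $\rho_n(b)/\rho_n(c)$ is a root of its minimal polynomial for large $n$. Hence $K(T)$ is algebraically closed in $F$, and $F$ is linearly disjoint from $\overline{K(T)}$. A regular extension of $K(T)$ therefore gives a regular extension of $F$ with the same group.

Conversely, let $L/F$ be regular and Galois with group $G$. For a suitable $\mathcal B$, it comes from a $G$-cover $\mathcal B[1/b][Y]/(P)$ of $\mathcal B[1/b]$, with $P\in\mathcal B[Y]$ monic. For large $n$, the map $\rho_n$ gives a $G$-cover of $K(T)$. We show that $\rho_n(P)$ is irreducible over $\overline K(T)$ for large $n$.

Otherwise there are monic factorizations $\rho_n(P)=Q_nQ'_n$, of fixed positive degrees, for infinitely many $n$. The factors lie in $\overline\Z[T][Y]$ and have at most $2^{|G|}$ conjugates over $K$. The coefficients of all these conjugates are bounded by a fixed power of $\omega$, since the roots of $\rho_n(P)$ are. By Cauchy's estimates, the coefficient of a given monomial $T^iY^j$ is an algebraic integer of bounded degree with bounded conjugates. It therefore takes only finitely many values.

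A diagonal argument gives a limit factorization $P=QQ'$ in $\overline\Z\TT[Y]$ that satisfies the same bounds. As $P$ has finitely many monic factors, $Q$ and $Q'$ are defined over a number field $K'$. Their coefficients lie in $A'_\omega\TT\subset FK'$, which contradicts the regularity of $L$.

Finally, suppose that $L$ comes from a cover of $A_\omega\TT[1/N]$. We may choose $\mathcal B$ so that this cover is defined over $\mathcal B[1/N]$. Then $\rho_n$ produces a geometrically connected étale cover of $\mathbf A^1_K$, and so $G=1$.
\end{proof}

\begin{rem}
Some weights, such as $2+\log(1/(1-r))$, satisfy neither (PG) nor the hypothesis of Proposition~\ref{slow}. Theorem~\ref{threshold} applies to them. We do not know whether they admit regular covers that are not free, nor whether the equivalence in Proposition~\ref{slow} extends to them.
\end{rem}

\appendix

\section{A Cartan lemma with polynomial growth}\label{cartanapp}

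Let $\mathcal T$ be the ring of tempered series in $K_\R\TT$. We prove the following result.

\begin{thm}\label{cartan}
Let $B\in\GL_n(K_\R\TT)$ be a matrix whose determinant is a unit of $\mathcal T$. There is $U\in\SL_n(A\TT)$ such that $BU\in\GL_n(\mathcal T)$.
\end{thm}

Rounding alone makes $BU$ tempered. The difficulty is to control its inverse.

\subsection{Two lemmas}

Fix $c\ge1$ such that every element of $K_\R$ is within distance $c$ of $A$.

\begin{lem}\label{rounding}
Let $B\in\GL_n(K_\R\TT)$ with $B(0)=1$. Let $v\in K_\R\TT^n$ and $u_0\in A^n$. There is $u\in A\TT^n$ with $u(0)=u_0$ such that all nonconstant coefficients of the entries of $Bu-v$ have norm at most $c$.
\end{lem}

\begin{proof}
Write $u=\sum u_jT^j$. The coefficient of $T^j$ in $Bu-v$ is $u_j$ plus a vector that depends only on $u_0,\dots,u_{j-1}$. Choose the $u_j\in A^n$ in turn.
\end{proof}

The next lemma produces two series that generate the unit ideal after any small bounded perturbation. Pairs of interlaced lacunary series were used for a related purpose by W.~Ramey and D.~Ullrich \cite{RU}.

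\begin{lem}\label{bezout}
There are tempered series $\varphi_0,\varphi_1\in\R\TT$, with $\varphi_0(0)=1$ and $\varphi_1(0)=0$, and a number $\eps_0>0$, with the following property. If all coefficients of $\eta_0,\eta_1\in K_\R\TT$ have norm at most $\eps_0$, then $\varphi_0+\eta_0$ and $\varphi_1+\eta_1$ generate the unit ideal of $\mathcal T$.
\end{lem}

\begin{proof}
We may treat each factor $\R$ or $\CC$ of $K_\R$ separately. Put
$$\theta_i=\Big(\frac43\Big)^i\frac8{7+4^i}\quad(i\ge1),\qquad
\theta_i=\Big(\frac43\Big)^i\frac4{3+4^i}\quad(i\le-1).$$
We have $\theta_1=32/33$. Also $\theta_i<8/3^i$ for $i\ge2$, and $\theta_i<(4/3)^{i+1}$ for $i\le-1$. So the $\theta_i$ are summable and all less than $1$. Choose $s\ge5$ such that $\sum_{i\ne0}\theta_i^s\le1/4$. Put $\beta=(4/3)^{s/2}\ge2$ and $\eps_0=2^{-s-5}$, and define
$$\varphi_j=\sum_{k\ge0,\ k\equiv j\ (2)}\beta^k\,T^{2^k-1}\qquad(j=0,1).$$
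Let $\mathcal E$ be the Banach space of series with finite norm $|\sum a_nT^n|=\sum|a_n|(n+1)^{-s}$. Its elements are tempered.

Fix $n\ge0$. Let $k\ge0$ be the least integer such that $x=(n+1)/2^k\le8$, so that $x>4$ if $k\ge1$. Put $m=n+1-2^k$, and let $j\in\{0,1\}$ have the parity of $k$. Note that $m\ge0$ and $m+1\ge(n+1)/2$. We have
$$\beta^{-k}T^m\varphi_j-T^n=\sum_{i\ne0,\ k+2i\ge0}\beta^{2i}\,T^{m+2^{k+2i}-1}.$$
The term of index $i$ has norm
$$\Big(\Big(\frac43\Big)^i\frac{x}{x-1+4^i}\Big)^s\,|T^n|\le\theta_i^s\,|T^n|.$$
Here we use $x\le8$ when $i>0$, and $x>4$ when $i<0$. Moreover
$$|\beta^{-k}T^m\eta_j|\le2^{-k}\eps_0\sum_{l>m}l^{-s}\le2^{1-k}\eps_0(m+1)^{1-s}\le2^s\eps_0\,x\,|T^n|\le\tfrac14|T^n|.$$
Altogether,
\begin{equation}\label{contraction}
|\beta^{-k}T^m(\varphi_j+\eta_j)-T^n|\le\tfrac12|T^n|.
\end{equation}

Define $Q_j(T^n)=\beta^{-k}T^m$ and $Q_{1-j}(T^n)=0$. Since $|T^m|\le2^s|T^n|$, this gives bounded operators $Q_0,Q_1$ on $\mathcal E$. Put
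$$\Phi(h)=(\varphi_0+\eta_0)Q_0(h)+(\varphi_1+\eta_1)Q_1(h).$$
Each coefficient of $\Phi(h)$ depends continuously on $h$. So \eqref{contraction} shows that $\Phi$ maps $\mathcal E$ to itself and that $\Phi-1$ has operator norm at most $1/2$. Thus $\Phi$ is invertible, and $1=\Phi(h)$ for some $h\in\mathcal E$.
\end{proof}

\subsection{Proof of Theorem~\ref{cartan}}

We argue by induction on $n$. The case $n=1$ is the hypothesis. Let $n\ge2$. Multiplying on the left by $B(0)^{-1}$, we may assume that $B(0)=1$.

Take an integer $\lambda\ge c/\eps_0$. Apply Lemma~\ref{rounding} with
$$v=(\lambda\varphi_0,\lambda\varphi_1,0,\dots,0),\qquad u_0=(\lambda,1,0,\dots,0),$$
and put $w=Bu$. The second entry of $u$ is a unit of $A\TT$, so $u$ is the first column of a matrix $U_1\in\SL_n(A\TT)$.

The vector $w=(w_1,w_2,w')$ is tempered. By Lemma~\ref{bezout}, there are $a,b\in\mathcal T$ with $aw_1+bw_2=1$. So $w$ is the first column of
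$$W=\begin{pmatrix}w_1&-b&0\\ w_2&a&0\\ w'&0&I_{n-2}\end{pmatrix}\in\SL_n(\mathcal T).$$
It follows that
$$W^{-1}BU_1=\begin{pmatrix}1&z\\0&B'\end{pmatrix},\qquad\det B'=\det B.$$
By induction there is $U'\in\SL_{n-1}(A\TT)$ such that $B'U'$ is tempered. Choose a row $z'$ with entries in $A\TT$ such that $z'+zU'$ has bounded coefficients, and put
$$U=U_1\begin{pmatrix}1&z'\\0&U'\end{pmatrix}.
\qquad\text{Then}\qquad
BU=W\begin{pmatrix}1&z'+zU'\\0&B'U'\end{pmatrix}.$$
This matrix is tempered, and its determinant $\det B$ is a unit of $\mathcal T$. \qed

\begin{thebibliography}{99}

\bibitem{CS} J.-L. Colliot-Thélène and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem{FP} A. Fehm and E. Paran, \emph{Split embedding problems over the open arithmetic disc}, Trans. Amer. Math. Soc. 366 (2014), 3535--3551.

\bibitem{FJ} M. D. Fried and M. Jarden, \emph{Field arithmetic}, third edition, Springer, 2008.

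\bibitem{SGA} A. Grothendieck, \emph{Revêtements étales et groupe fondamental (SGA~1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Ha84} D. Harbater, \emph{Convergent arithmetic power series}, Amer. J. Math. 106 (1984), 801--846.

\bibitem{Ha88} D. Harbater, \emph{Galois covers of an arithmetic surface}, Amer. J. Math. 110 (1988), 849--885.

\bibitem{HHK} D. Harbater, J. Hartmann and D. Krashen, \emph{Applications of patching to quadratic forms and central simple algebras}, Invent. Math. 178 (2009), 231--263.

\bibitem{Ko} J. Kollár, \emph{Fundamental groups of rationally connected varieties}, Michigan Math. J. 48 (2000), 359--368; arXiv:math/0003138.

\bibitem{Ku} M. Kurihara, \emph{Abelian extensions of an absolutely unramified local field with general residue field}, Invent. Math. 93 (1988), 451--480.

\bibitem{Po} J. Poineau, \emph{Raccord sur les espaces de Berkovich}, Algebra Number Theory 4 (2010), 297--334; arXiv:0809.3656.

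\bibitem{Pop} F. Pop, \emph{Henselian implies large}, Ann. of Math. 172 (2010), 2183--2195.

\bibitem{RU} W. Ramey and D. Ullrich, \emph{Bounded mean oscillation of Bloch pull-backs}, Math. Ann. 291 (1991), 591--606.

\bibitem{Sa} M. Saïdi, \emph{On étale fundamental groups of formal fibres of $p$-adic curves}, arXiv:1909.08992.

\end{thebibliography}

\end{document}
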